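\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\M{{\bf M}}
\def\B{{\bf B}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Monster symmetry in central charge at most~$24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a unitary vertex operator algebra of central charge at most~$24$ on which the monster acts, nontrivially in some weight at most~$3$, is the moonshine module. Rationality and modular invariance are not assumed. Under the same condition on the weight, the baby monster requires central charge at least~$47/2$.
\end{abstract}

\section{Introduction}

The no-ghost theorem turns a positive definite vertex operator algebra (VOA) of central charge~$24$ into a generalized Kac-Moody algebra. Borcherds used this to prove the moonshine conjecture~\cite{Bo}. H\"ohn and Scheithauer~\cite{HS} gave a further example and pointed out that such Lie algebras bear on the classification of VOAs. The strongly rational holomorphic VOAs of central charge~$24$ are now classified. For $V_1\neq 0$ see~\cite{MS} and the references there. For $V_1=0$, Dong, Jiang, Jing and Ren~\cite{DJJR} recently proved that the moonshine module $V^\natural$ of~\cite{FLM} is the only one.

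This characterization of $V^\natural$ starts from modular invariance and arrives at the monster~$\M$. One can ask the opposite question: is $V^\natural$ the smallest VOA on which $\M$ acts? We prove that it is, provided the action can be seen in low weight. All VOAs in this paper are unitary with $V_0=\C{\bf 1}$, and all groups act by unitary automorphisms.

\begin{thm}\label{monster}
Let $V$ be a unitary VOA of central charge $c\leq 24$ with an action of~$\M$ which is nontrivial on $V_n$ for some $n\leq 3$. Then $c=24$ and $V\cong V^\natural$.
\end{thm}

\begin{thm}\label{baby}
Let $V$ be a unitary VOA with an action of the baby monster~$\B$ which is nontrivial on $V_n$ for some $n\leq 3$. Then $c\geq 47/2$.
\end{thm}

The second bound is attained by the even part of H\"ohn's shorter moonshine module~\cite{Ho1}. Nothing is assumed about the modules of $V$, its character, $V_1$ or the fixed point subalgebra. In particular, the theorems apply to every faithful action on a unitary VOA generated in weights at most~$3$. They fall short of a full answer to the question, because we could not remove the condition $n\leq 3$.

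\medskip

The earlier characterizations of $V^\natural$ closest to ours assume that $V_2$ is the Griess algebra~\cite{DGL} or that $V$ is holomorphic and framed~\cite{LY}. We reduce to the second of these. Our main tool is an upper bound for the dimension of the first nontrivial representation of an arbitrary finite group in~$V$. The two rational functions of $c$ in this bound are due to Matsuo~\cite{Ma} and Tuite~\cite{Tu}; see also H\"ohn~\cite{Ho2}. They obtained them as exact dimension formulas, assuming that certain invariant vectors lie in the Virasoro subalgebra. We drop this assumption and show that every additional invariant primary vector contributes with a favourable sign. The idea is that of the linear programming bound for kissing numbers~\cite{OS} and of the conformal bootstrap~\cite{RRTV}.

\medskip

In Section~\ref{four} we average a four-point function over a representation, expand it in two ways and derive the bound. In Section~\ref{groups} we apply it to $\M$ and~$\B$ and analyze the case of equality.

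\section{The four-point function of a lightest multiplet}\label{four}

In this section, $G$ is a nontrivial finite group of automorphisms of $V$, and $h$ is the smallest weight in which $G$ acts nontrivially.

\subsection{Lightest multiplets}

We use unitary VOAs as in~\cite{CKLW}, with $\|{\bf 1}\|=1$, and write $Y(a,z)=\sum_k a_{(k)}z^{-k-1}$. A primary vector $a$ of weight $h$ is called Hermitian if $a_{(k)}^*=a_{(2h-2-k)}$. The Hermitian vectors form a $G$-stable real form of the space of primary vectors of weight~$h$. On them the scalar product is real and $a_{(2h-1)}b=\langle a,b\rangle{\bf 1}$.

The operators $L_m$ with $m>0$ commute with $G$ and map $V_h$ into the fixed point subalgebra $V^G$. Hence the orthogonal complement of $V_h^G$ in $V_h$ consists of primary vectors. A {\em lightest multiplet} is a nontrivial irreducible real $G$-module $W$ of Hermitian primary vectors of weight~$h$. It is of {\em real type} if $W\otimes\C$ is irreducible. Every nontrivial irreducible constituent of $V_h$ occurs in $W\otimes\C$ for some such~$W$.

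We can raise the central charge by any $c_0\geq1$ by tensoring $V$ with the unitary Virasoro VOA $L(c_0,0)$, on which $G$ acts trivially. This changes neither $h$ nor the nontrivial constituents of~$V_h$.

\begin{lem}\label{one}
If $c\leq 24$, then $\dim V_1\leq 1176$.
\end{lem}

\Pf
The Lie algebra $V_1$ is reductive, because its compact form carries a definite invariant form. Let $r$ be its rank. A Cartan subalgebra generates a Heisenberg VOA of central charge $r$, whose commutant is unitary. So $r\leq 24$. A simple Lie algebra of rank $r'\leq24$ has dimension at most $49r'$, and hence $\dim V_1\leq 49\cdot 24$.
\eop

\subsection{The two expansions}

Let $h\geq2$ and let $a_1,\ldots,a_N$ be an orthonormal basis of a lightest multiplet~$W$. For $a,b\in W$ and $m\geq 0$ we write $a\circ_m b=a_{(2h-1-m)}b\in V_m$. We put
$$ s_m=\frac1N\sum_i a_i\circ_m a_i,\qquad
E_m=\frac1N\sum_{i,j}\|a_i\circ_m a_j\|^2,\qquad
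\Gamma(z)=\sum_{m\geq0}\|s_m\|^2z^m .$$
Note that $E_0=1$. We also use the variables $x=1-z$ and $y=z^2/(1-z)=x+x^{-1}-2$.

\begin{prop}\label{crossing}
The series $\Gamma$ is the expansion of a polynomial $\sum_j g_jy^j$. For $h=2$ we have
\begin{equation}\label{h2}
Ng_3=4+E_1,\qquad Ng_2=2+2E_1+E_2,
\end{equation}
and for $h=3$ we have
\begin{equation}\label{h3}
Ng_4=9+4E_1+E_2,\qquad Ng_3=2+2E_1+2E_2+E_3 .
\end{equation}
\end{prop}

\Pf
For $a,b,u,v\in W$, the function $\langle a,Y(b,z_1)Y(u,z_2)Y(v,z_3){\bf 1}\rangle$ is rational with poles only on the diagonals. It is invariant under translations and under permutations of the three fields together with their variables, and it is homogeneous of degree~$-2h$. Let $f(a,b,u,v;z)$ be its value at $(1,z,0)$. The substitutions $w\mapsto 1-w$ and $w\mapsto (w-z)/(1-z)$ give
$$ f(a,b,u,v;z)=f(a,v,u,b;x)=(1-z)^{-2h}f\bigl(a,b,v,u;z/(z-1)\bigr). $$
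Since the $a_j$ are Hermitian,
$$\Gamma(z)=z^{2h}N^{-2}\sum_{i,j}f(a_j,a_j,a_i,a_i;z).$$
Thus $\Gamma$ is invariant under $z\mapsto z/(z-1)$ and has poles only at $1$ and~$\infty$. It is therefore a polynomial in~$y$.

Moreover,
$$f(a_j,a_j,a_i,a_i;z)=f(a_j,a_i,a_i,a_j;x)=\sum_m\|a_i\circ_ma_j\|^2x^{m-2h}.$$
So the expansion of $N\Gamma/y^h$ at $x=0$ is $\sum_mE_mx^{m-h}$. Define polynomials $C_k$ by $C_k(y)=x^k+x^{-k}$. Negative powers of $y$ vanish at $x=0$, and a polynomial in $y$ which vanishes at $x=0$ is zero. Hence
$$ N\sum_{j\geq h}g_jy^{j-h}=E_h+\sum_{m<h}E_mC_{h-m}(y). $$
Now use $C_1=y+2$, $C_2=y^2+4y+2$ and $C_3=y^3+6y^2+9y+2$.
\eop

The first $E_m$ are controlled by the fact that $G$ acts trivially below weight~$h$.

\begin{lem}\label{low}
We have $E_1\leq 6h$, and $E_1=0$ if $W$ is of real type. If $h=3$, then $E_2=g_1+E_1/2$.
\end{lem}

\Pf
By skew-symmetry, $a\circ_1b$ is alternating in $a$ and~$b$. It takes values in $V_1=V_1^G$. The space of invariant alternating forms on a real irreducible module has dimension $0$, $1$ or~$3$, and it is zero for real type. So $V_1$ has an orthonormal Hermitian basis in which $\langle J,a\circ_1b\rangle$ vanishes identically for all but at most three basis vectors~$J$, and for all of them in the real type case.

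The symmetry of three-point functions gives $|\langle J,a\circ_1b\rangle|=|\langle a,J_{(0)}b\rangle|$. The Sugawara construction for $J$ gives $L_0\geq J_{(0)}^2/2$. Hence each of these $J$ contributes at most $2h$ to~$E_1$.

Let $h=3$. By skew-symmetry, the alternating part of $a\circ_2b$ is $\frac12L_{-1}(a\circ_1b)$. It contributes $E_1/2$ to~$E_2$. The symmetric part is an invariant symmetric form with values in $V_2^G$, so it equals $\langle a,b\rangle s_2$. It contributes $\|s_2\|^2=g_1$.
\eop

\subsection{Virasoro blocks and the bound}

Let $c>1$. Then $V$ is an orthogonal sum of the simple vacuum module of the Virasoro algebra and of simple Verma modules of weights $n\geq1$. We have
$$L_ks_m=\bigl(m-k+(k-1)h\bigr)s_{m-k}\qquad(k>0).$$
So the components of all the $s_m$ in the modules of highest weight $n$ are determined by the primary component of~$s_n$. Let $p_n$ be the squared length of this primary component. Then $p_0=1$ and $p_n\geq0$. For odd $n$, skew-symmetry gives $s_n\in L_{-1}V$, so that $p_n=0$. It follows that
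\begin{equation}\label{blocks}
\Gamma=F_0+p_2F_2+p_4F_4+\cdots,\qquad
F_n=\sum_{k\geq0}\rho_k^{T}Q_k^{-1}\rho_k\,z^{n+k}.
\end{equation}
Here $Q_k$ is the Gram matrix of the vectors $L_{-m_1}\cdots L_{-m_l}v$ with $\sum m_i=k$, where $v$ is a unit primary vector of weight~$n$. The corresponding entry of $\rho_k$ is $\prod_i(n+(m_i-1)h+m_{i+1}+\cdots+m_l)$. For $n=0$ one takes all $m_i\geq2$.

The Virasoro block $F_n$ depends only on $c$, $h$ and~$n$. Its coefficients can be computed from this definition, or faster by Zamolodchikov's recursion~\cite{Za}, which we recall. Put
$$c=13+6b^2+6b^{-2},\quad \delta=\frac{c-1}{24},\quad \lambda_{k,l}=kb+l/b,\quad h_{r,s}=\delta-\lambda_{r,s}^2/4,$$
and define $t$ by $y=256\,t\prod_{k\geq1}(1+t^k)^{24}$. Then
\begin{align*}
F_n&=(256t)^{n/2}H_n(t)\prod_{k\geq1}(1-t^k)^{12\delta-16h}(1+t^k)^{16h},\\
H_n(t)&=1+\sum_{rs\ {\rm even}}\frac{(256t)^{rs/2}R_{r,s}}{n-h_{r,s}}\,H_{h_{r,s}+rs}(t),\\
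R_{r,s}&=\frac12\prod_{p,q}\frac{\lambda_{p,q}^2\bigl(\lambda_{p,q}^2+16(h-\delta)\bigr)}{16}\ \prod_{k,l}\lambda_{k,l}^{-1}.
\end{align*}
The first product in $R_{r,s}$ runs over $p=1-r,3-r,\ldots,r-1$ and $q=1-s,3-s,\ldots,s-1$. The second runs over $-r<k\leq r$ and $-s<l\leq s$, omitting $(0,0)$ and $(r,s)$. These are identities of rational functions of~$b$ in each degree.

In particular, for even $n$ we can write
$$F_n=\sum_{j\geq n/2}\beta_{n,j}\,y^j,\qquad \beta_{n,n/2}=1 .$$
Since $\beta_{0,1}=2h^2/c$, equation~(\ref{blocks}) gives
\begin{equation}\label{gj}
g_j=\beta_{0,j}+p_2\beta_{2,j}+\cdots+p_{2j}\beta_{2j,j},\qquad g_1=2h^2/c+p_2 .
\end{equation}
The next two lemmas record the coefficients that we need. Put
$$ d(c)=\frac{(5c+22)(2c-1)(7c+68)}{2(c^2-55c+748)}. $$
This function is strictly increasing on $[1,24]$, with $d(47/2)=96255$ and $d(24)=196883$.

\begin{lem}\label{coef2}
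For $h=2$ we have
$$\beta_{0,2}=\frac{4(44-c)}{c(5c+22)},\qquad \beta_{2,2}=\frac{88-c}{2(5c+44)},\qquad \beta_{0,3}=\frac{4}{d(c)},$$
$$\beta_{2,3}=\frac{c\,(5c^2-572c+11220)}{2(5c+44)(c+15)(35c-34)},\qquad
\beta_{4,3}=\frac{2(40-c)}{9(c+24)} .$$
All of these are positive for $1<c\leq24$.
\end{lem}

\Pf
The formulas come from the Gram matrices of level at most~$4$ and, for the vacuum, of level~$6$. The quadratics $c^2-55c+748$ and $5c^2-572c+11220$ decrease on $[1,24]$ and take the values $4$ and $372$ at $c=24$.
\eop

\begin{lem}\label{coef3}
For $h=3$ and $c=26$ we have
\begin{align*}
&\beta_{0,3}>0.0148, &&\beta_{2,3}>0.0702, &&\beta_{4,3}>0.315,\\
&\beta_{0,4}>0.0003672, &&\beta_{2,4}>0.00259, &&\beta_{4,4}>0.0197, &&\beta_{6,4}>0.179 .
\end{align*}
\end{lem}

\Pf
For $h=3$, the vacuum module up to level~$8$ gives
$$\beta_{0,4}=\frac{9(c+2)(-5c^4+703c^3-32992c^2+517172c-3984)}{c\,(5c+22)(2c-1)(7c+68)(5c+3)(3c+46)} .$$
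The quotient $(9+18/c)/\beta_{0,4}$ is Tuite's dimension formula for weight~$3$~\cite{Tu}. At $c=26$ it equals $26393.8\ldots$, which gives the bound for $\beta_{0,4}$.

For the other coefficients, take $b^2=2/3$ in the recursion. The residues which are needed are listed in Table~\ref{res}. With $T=256t$ we obtain, to six decimals,
\begin{align*}
H_0&=1+0.366136\,T+0.055075\,T^2+0.004703\,T^3+\cdots,\\
H_2&=1+0.256084\,T+0.028500\,T^2+0.001878\,T^3+\cdots,\\
H_4&=1+0.176884\,T+0.014361\,T^2+\cdots,\\
H_6&=1+0.134235\,T+\cdots .
\end{align*}
By the residue formula, $\beta_{n,j}$ is the coefficient of $T^{j-n/2}$ in $H_nK_j$, where
$$K_j=\frac{d\log y}{d\log t}\prod_{k\geq1}(1-t^k)^{-71/2}(1+t^k)^{48-24j}.$$
Explicitly,
\begin{align*}
K_3&=1+0.138672\,T+0.006216\,T^2+0.000220\,T^3+\cdots,\\
K_4&=1+0.044922\,T-0.002573\,T^2+0.000099\,T^3+\cdots .
\end{align*}
Multiplying out gives the remaining inequalities.
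\eop

\begin{table}
\caption{The residues for $h=3$ and $c=26$, rounded to six decimals.}\label{res}
$$\begin{array}{c|r|r||c|r|r}
(r,s)&h_{r,s}&R_{r,s}&(r,s)&h_{r,s}&R_{r,s}\\ \hline
(2,1)&-1&-0.800000&(6,1)&-25/3&-0.062937\\
(1,2)&-13/8&1.894971&(3,2)&-119/24&-0.171366\\
(4,1)&-4&-0.933333&(2,3)&-6&0.630545\\
(2,2)&-25/8&0.266195&(1,6)&-125/8&0.005486\\
(1,4)&-57/8&0.244556&&&
\end{array}$$
\end{table}

\begin{thm}\label{bound}
Let $W$ be a lightest multiplet of weight $h$ and dimension~$N$.

{\rm (i)} Let $h=2$ and $1<c\leq24$. Then $N\leq4d(c)$. If $W$ is of real type, then $N\leq d(c)$, and equality implies $p_2=p_4=p_6=0$.

{\rm (ii)} Let $h=3$ and $c\leq25$. Then $N<250000$. If $W$ is of real type, then $N<26400$.
\end{thm}

\Pf
(i) Equations (\ref{h2}) and (\ref{gj}) give
$$ \frac{4+E_1}{N}=\frac4{d(c)}+p_2\beta_{2,3}+p_4\beta_{4,3}+p_6 .$$
The claims follow from Lemmas~\ref{low} and~\ref{coef2}.

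(ii) Raise the central charge to~$26$. By (\ref{h3}), (\ref{gj}) and Lemmas~\ref{low} and~\ref{coef3},
$$ N(\beta_{0,4}+p_2\beta_{2,4})\leq Ng_4=\frac{126}{13}+\frac92E_1+p_2 .$$
So $N$ is at most the larger of $(126/13+9E_1/2)/\beta_{0,4}$ and $1/\beta_{2,4}$. The second number is less than $400$. Now use $E_1\leq18$, respectively $E_1=0$.
\eop

The bound improves when the product of two vectors of $W$ has no room in~$V_h$.

\begin{prop}\label{noproduct}
Let $c\leq25$, let $h=2$ or $3$, and let $W$ be of real type. Suppose that $V_h$ contains no nontrivial constituent of ${\rm Sym}^2W$ if $h=2$, and none of $\Lambda^2W$ if $h=3$. Then $N<300$.
\end{prop}

\Pf
Raise the central charge to~$26$. We have $a\circ_1b=0$, so $a\circ_2b$ is symmetric. In both cases it is $G$-invariant. Hence $a\circ_2b=\langle a,b\rangle s_2$ and $E_2=g_1$.

For $h=2$, equation~(\ref{h2}) and Lemma~\ref{coef2} give
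$$N\Bigl(\frac{9}{494}+\frac{31}{174}\,p_2\Bigr)\leq Ng_2=\frac{30}{13}+p_2,$$
so that $N<127$.

For $h=3$, the alternating part of $a\circ_3b$ vanishes, because $\Lambda^2W$ has no invariants and no other constituent of it occurs in~$V_3$. By skew-symmetry the symmetric part is $\frac12\langle a,b\rangle L_{-1}s_2$. Hence $E_3=g_1$. Equation~(\ref{h3}) and Lemma~\ref{coef3} give
$$N(0.0148+0.0702\,p_2)\leq Ng_3=\frac{53}{13}+3p_2,$$
so that $N<276$.
\eop

\section{The monster and the baby monster}\label{groups}

In this section, we prove Theorems~\ref{monster} and~\ref{baby}. We use the following consequences of the character tables~\cite{Atlas}.

The smallest irreducible representations of $\M$ have degrees $1$, $196883$ and $21296876$. The second is real. The invariant trilinear forms on it are the multiples of one symmetric form.

The smallest irreducible representations of $\B$ have degrees $1$, $4371$, $96255$ and $1139374$. The second and third are real, and
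$${\rm Sym}^2(4371)=1+96255+9458750,\qquad \Lambda^2(4371)=9550635$$
are decompositions into irreducible representations.

\begin{prop}\label{griess}
Under the assumptions of Theorem~\ref{monster} we have $c=24$ and $h=2$. Moreover, there is a lightest multiplet $W$ such that $A=\R\omega\oplus W$ is closed under the product $a_{(1)}b$ and is isometrically isomorphic to the real Griess algebra of~$V^\natural$. We have $a_{(2)}b=0$ for $a,b\in A$.
\end{prop}

\Pf
Lemma~\ref{one} excludes $h=1$, and Theorem~\ref{bound}~(ii) excludes $h=3$. So $h=2$. If $c\leq1$, we raise the central charge by~$1$. By Theorem~\ref{bound}~(i), every lightest multiplet has dimension at most $4\cdot196883$. It is therefore the real representation $W_0$ of dimension $196883$. Then $196883\leq d(c)$ forces $c=24$, and $p_2=p_4=p_6=0$ for every lightest multiplet.

The sum of all lightest multiplets has the form $W_0\otimes\R^r$. The trilinear form $\langle u,a_{(1)}b\rangle$ on it is real, symmetric and invariant. It is thus the product of the invariant form on $W_0$ and a symmetric trilinear form $\tau$ on~$\R^r$. Choose a unit vector $v\in\R^r$ which maximizes $\tau(v,v,v)$. Then $\tau(v,v,\cdot)$ is a multiple of $\langle v,\cdot\rangle$. Put $W=W_0\otimes v$.

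Let $a,b\in W$. By the choice of $v$, the component of $a_{(1)}b$ orthogonal to $V_2^{\M}$ lies in~$W$. Call it $\mu(a,b)$. Since $E_1=0$, we have $a_{(2)}b=0$, and the invariant component of $a_{(1)}b$ is $\langle a,b\rangle s_2$. From $p_1=p_2=0$ and $\langle\omega,s_2\rangle=2$ we get $s_2=\omega/6$. Hence
$$ a_{(1)}b=\tfrac16\langle a,b\rangle\,\omega+\mu(a,b). $$
Equations (\ref{h2}) and (\ref{gj}) give $E_2=N\beta_{0,2}-2$, and so
$$\frac1N\sum_{i,j}\|\mu(a_i,a_j)\|^2=E_2-\frac13=\frac{13858}{3}.$$
This determines the invariant product $\mu$ up to a sign, which can be changed by applying $-1$ to~$W$. The same reasoning applies to $V^\natural$, and the two algebras are therefore isomorphic.
\eop

It remains to pass from the Griess algebra to the whole of $V$, without knowing that $V$ is rational. For this we use framed VOAs~\cite{DGH}.

A frame in a simple VOA of central charge $24$ is a conformal subalgebra $L(\frac12,0)^{\otimes48}$. It determines two binary linear codes. The code $C$ consists of the words $\gamma$ for which $\bigotimes_i L(\frac12,\frac{\gamma_i}2)$ occurs in the VOA. The code $D$ records the positions of the weight $\frac1{16}$ in the irreducible modules of the frame which occur. We need the following three results.
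\begin{itemize}
\item[(a)] A framed VOA is rational and $C_2$-cofinite, and $C\subset D^\perp$. It is holomorphic if $C=D^\perp$~\cite{DGH}.
\item[(b)] A holomorphic framed VOA with $c=24$ and $V_1=0$ is isomorphic to $V^\natural$~\cite{LY}.
\item[(c)] The real Griess algebra of $V^\natural$ contains the conformal vectors of a frame whose codes satisfy $C^\natural=(D^\natural)^\perp$ and
$$C^\natural=\{(\alpha,\beta,\gamma)\mid \alpha,\beta,\gamma\in{\bf F}_2^{16}\ \hbox{even},\ \alpha+\beta+\gamma\in{\rm RM}(2,4)\},$$
where ${\rm RM}(2,4)$ is the Reed-Muller code~\cite{DGH,Mi}.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{monster}.\ }
Let $e_1,\ldots,e_{48}\in A$ correspond to the frame in~(c) under Proposition~\ref{griess}. Each $e=e_i$ satisfies $e_{(1)}e=2e$, $e_{(2)}e=0$ and $e_{(3)}e=\frac14{\bf 1}$. So its modes form a Virasoro algebra of central charge~$\frac12$. Since $e$ is Hermitian, it generates the simple VOA $L(\frac12,0)$. For $f=e_j$ with $j\neq i$ we have $e_{(k)}f=0$ for $k\geq1$, and
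$$\|e_{(0)}f\|^2=2\langle f,e_{(1)}f\rangle=0 .$$
Thus the $48$ Virasoro algebras commute. Their conformal vectors add up to $\omega$, so they form a frame in~$V$. Let $C$ and $D$ be its codes.

The operators $(e_i)_{(1)}$ have the same joint eigenvalues on $A$ as on $V_2^\natural$. The orthogonal complement of the $e_i$ in $V_2^\natural$ is spanned by joint eigenvectors with all eigenvalues in $\{0,\frac12,\frac1{16}\}$. In any framed VOA, such an eigenvector is a highest weight vector for the frame. Hence every irreducible module of the frame with highest weight vector in $V_2^\natural$ also occurs in~$V$.

The VOA $V^\natural$ is graded by $D^\natural$ and generated by $V_2^\natural$~\cite{FLM}. So $D^\natural$ is spanned by the words occurring in $V_2^\natural$, and $D^\natural\subset D$.

The code $C^\natural$ is spanned by the words $(\alpha,\alpha,0)$ and $(0,\alpha,\alpha)$ with $\alpha$ of weight~$2$, together with the words $(\alpha,0,0)$ with $\alpha\in{\rm RM}(2,4)$ of weight~$4$. All of these have weight~$4$ and so occur in $V_2^\natural$. Hence $C^\natural\subset C$.

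It follows that
$$ C^\natural\subset C\subset D^\perp\subset(D^\natural)^\perp=C^\natural .$$
By~(a), $V$ is rational, $C_2$-cofinite and holomorphic. By Zhu's theorem~\cite{Zhu}, its character differs from $j$ by a constant. Therefore $\dim V_2=196884$ and $V_2=A\otimes\C$. This space is annihilated by $L_1$, whereas $L_1L_{-1}=2$ on $V_1$. So $V_1=0$, and $V\cong V^\natural$ by~(b).
\eop

\noindent{\bf Proof of Theorem~\ref{baby}.\ }
Suppose that $c<47/2$. As before we may assume $c>1$. By Lemma~\ref{one} we have $h=2$ or $h=3$. Theorem~\ref{bound} shows that every lightest multiplet has dimension less than $4\cdot96255$. So it is of real type. The same theorem then shows that its dimension is less than $96255$. Hence the only nontrivial constituent of $V_h$ is the representation of degree $4371$. This representation occurs neither in its symmetric square nor in its exterior square. Proposition~\ref{noproduct} gives $4371<300$, a contradiction.
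\eop

We close with two remarks, which are not used in the proofs.

\begin{rem}\rm
For $c=24$ the signs of the $\beta_{n,3}$ in Lemma~\ref{coef2} are explained by the no-ghost theorem. Let $L$ be the even Lorentzian lattice with basis $\alpha$, $\beta$, where $\alpha^2=\beta^2=-2$ and $(\alpha,\beta)=-3$. For $a\in W$, the vectors $a\otimes e^\alpha$ and $a\otimes e^\beta$ are physical states of $V\otimes V_L$. They define elements of the Lie algebra constructed as in~\cite{Bo,HS}. The squared length of
$$\frac1N\sum_i\,[\,a_i\otimes e^\alpha,\,a_i\otimes e^\beta\,]$$
for the contravariant form is the coefficient of $z^6$ in $(1-z)^2\Gamma(z)$, which is~$g_3$. The bound $N\leq196883$ says that this bracket is at least as long as its component coming from the Virasoro subalgebra of~$V$.
\end{rem}

\begin{rem}\rm
The proof of Proposition~\ref{crossing} works for every $h\geq2$. For each fixed $h$, an analogue of Theorem~\ref{bound} therefore comes down to inequalities for finitely many coefficients of Virasoro blocks. We have not carried this out for $h\geq4$, and we have no argument which is uniform in~$h$. It remains open whether the monster can act faithfully on a unitary VOA of central charge less than~$24$. By Theorem~\ref{monster}, such an action would have to be trivial on $V_1$, $V_2$ and~$V_3$.
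\end{rem}

\end{document}
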